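\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bX}{\mathbf X}
\newcommand{\bV}{\mathbf V}
\newcommand{\bp}{\mathbf p}
\newcommand{\hv}{\widehat v}
\newcommand{\hbv}{\widehat{\mathbf v}}
\newcommand{\hZ}{\widehat Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\ua}{\underline\alpha}
\newcommand{\uu}{\underline u}

\title{Global solutions of the $3d$ Vlasov--Maxwell system\\ with critical decay in space and in momentum}
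\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and dispersion for the three-dimensional Vlasov--Maxwell system under decay assumptions which are critical in both variables. In momentum, the initial distribution function only has to be summable over dyadic shells. In space, the field and the charge density may decay as slowly as $a(|x|)/|x|$ and $a(|x|)/|x|^2$, where $a$ is any nonincreasing function with $\int^\infty a(r)\,dr/r<\infty$. The total charge and the kinetic energy density may therefore be infinite. The field is arbitrarily large, and the distribution function has to be small only on a compact subset of phase space. When the total mass is finite and small, we obtain sharp decay rates for the null components of the field and of its derivatives, without any moment assumption. This removes the logarithmic losses from the field estimates in Bigorgne's small data theorem, apart from a factor $\log^{1/2}$ on two components, whose exponent is optimal.
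\end{abstract}

\tableofcontents

\section{Introduction}

We study the long time behavior of a collisionless plasma of particles of unit mass and charge. Its distribution function $f(t,x,v)$ and its electromagnetic field $F=(E,B)$ solve
\begin{gather}
\partial_tf+\hv\cdot\nabla_xf+(E+\hv\times B)\cdot\nabla_vf=0,\label{V}\\
\partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,\qquad \nabla\cdot E=J^0,\qquad\nabla\cdot B=0,\label{M}
\end{gather}
on $\R_+\times\R^3_x\times\R^3_v$. Here $v^0=\sqrt{1+|v|^2}$, $\hv=v/v^0$ and $(J^0,j)=J[f]:=\int(1,\hv)f\,dv$. An initial data set is a pair $(f_0,F_0)$ satisfying the last two equations of \eqref{M}. We make no assumption on the sign of $f_0$.

\subsection{Earlier results for the Vlasov--Maxwell system}

Glassey and Strauss \cite{GS87} constructed global solutions for small compactly supported data. Their result was extended to nearly neutral plasmas \cite{GSc88}, to perturbations of decaying solutions \cite{Rein}, and to unbounded momenta \cite{Sc}. Bigorgne \cite{B1} and Wang \cite{W} removed all support restrictions.

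Our starting point is the main theorem of \cite{B1}, which requires no moment in $v$. It assumes that, for some $n\geq11$,
\begin{equation}\label{hypB}
\sum_{|\beta|+|\gamma|\le n+3}\iint\langle x\rangle^{2n+3}\langle v\rangle^{|\gamma|}|\partial_x^\beta\partial_v^\gamma f_0|\,dv\,dx+\sum_{k\le n+2}\int\langle x\rangle^{2k+1}|\nabla^k\widetilde F_0|^2dx
\end{equation}
is small, where $\widetilde F_0$ is the chargeless part of $F_0$. The null components of $n-6$ derivatives of $F$ are then shown to decay at the expected rates, up to factors $\log(3+t)$ or $\log^2(3+t)$.

Later works allow a large field $F_0=O(|x|^{-2})$, but they need moments in $v$. Wei and Yang \cite{WY} assume that $0\le f_0\le\epsilon(1+|x|+|v|)^{-q}$ with $q>9$, and they obtain the sharp decay of $|F|$. Bigorgne \cite{B2} assumes polynomial weights on the derivatives of $f_0$, controls all the derivatives of the solution and proves modified scattering. For finer asymptotics we refer to \cite{Br,MPB}, and for related systems and a recent survey to \cite{B3}. For large data, global regularity is the subject of \cite{W2}, in cylindrical symmetry, and of the preprint \cite{OAI}, for compactly supported $f_0$ and fields of finite energy. All these results concern plasmas of finite mass. To our knowledge, only \cite{B1} among them allows an infinite kinetic energy density.

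\subsection{Statement of the main results}

Throughout, $R$ and $P$ range over $\{1,2,4,\dots\}$, and $\tau_\pm:=1+|t\pm|x||$. The set $\mathbb K$ of commutation vector fields, the operators $\LL_Z$, $\hZ$ and the null components $(\alpha,\ua,\rho,\sigma)$ are recalled in Section \ref{sec2}.

\begin{Def}
For $b=(R,P)$, let $D_b:=\{R/2<\langle x\rangle<2R,\ P/2<v^0<2P\}$ and
\[
m^N_b:=R^3P^3\sup_{D_b}\sum_{|\beta|+|\gamma|\le N}R^{|\beta|}P^{|\gamma|}\,|\partial_x^\beta\partial_v^\gamma f_0|.
\]
\end{Def}
This number has the scaling of the mass of $f_0$ in the block $D_b$.

\begin{Def}
A \emph{Dini function} is a nonincreasing $a_0:[1,\infty[\,\to\,]0,\infty[$ with $\int_1^\infty a_0(r)\,dr/r<\infty$. An \emph{envelope} of $a_0$ is a Dini function $a\ge a_0$ such that $r^{1/8}a(r)$ is nondecreasing and $a_0/a\to0$ at infinity.
\end{Def}
Envelopes always exist. Indeed, $c_k:=a_0(2^{k-1})-a_0(2^k)$ satisfies $\sum kc_k<\infty$. Choose $1\le\omega_k\nearrow\infty$ with $\sum k\omega_kc_k<\infty$ and take $a(r)=\sum_{k\ge1}\omega_kc_k\min(1,2^k/r)^{1/8}$. Given an envelope, we set
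\[
W(t,x):=\frac1{\tau_+}\int_{\tau_-}^{2\tau_+}a(r)\frac{dr}r .
\]

\begin{Th}\label{th1}
Let $a_0$ be a Dini function, of any size, and let $a$ be an envelope of $a_0$. There exist $\epsilon>0$ and $C>0$ with the following property. Let $(f_0,F_0)\in C^1\times C^2$ be an initial data set such that
\begin{equation}\label{hyp1}
\sum_{k\le2}\langle x\rangle^{1+k}|\nabla^kF_0|\le a_0(\langle x\rangle),\qquad\quad\sum_Pm^1_{R,P}\le R\,a_0(R)\quad\text{for all }R,
\end{equation}
\begin{equation}\label{hyp2}
m^1_{R,P}\le\epsilon\qquad\text{for }R,P\le1/\epsilon .
\end{equation}
Then \eqref{V}--\eqref{M} has a unique global $C^1$ solution with these data, and it satisfies the following estimates.
\begin{itemize}
\item For $G=F$ and for $G=\LL_ZF$ with $Z\in\mathbb K$,
\[
|G|\le CW,\qquad|\alpha(G)|+|\rho(G)|+|\sigma(G)|\le C\frac{a(\tau_+)}{\tau_+},\qquad|\partial_{t,x}F|\le C\frac{a(\tau_-)}{\tau_+\tau_-}.
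\]
\item The velocity averages decay: $\int|f|\,dv\le CW/\tau_+$.
\item Along any characteristic, $C^{-1}V^0(0)\le V^0(t)\le CV^0(0)$, and $V(t)$ converges as $t\to\infty$.
\end{itemize}
\end{Th}

\begin{Rq}
The system is invariant under $(f,F)\mapsto(\lambda^2f(\lambda t,\lambda x,v),\lambda F(\lambda t,\lambda x))$, so the spatial decay in \eqref{hyp1} is critical. For any $p>1$ the theorem allows
\[
f_0\sim\frac{1}{\langle x\rangle^2\langle v\rangle^3\log^p(2+|x|)\log^p(2+|v|)},\qquad|F_0|\sim\frac1{\langle x\rangle\log^p(2+|x|)}.
\]
It also covers large hot plasmas. Let $(g,F_0)$ be a data set of arbitrary size, with $g\in C^1_c(\R^3\times(\R^3\setminus\{0\}))$ and $F_0$ as in \eqref{hyp1}. Then the theorem applies to $(\lambda^{-3}g(x,v/\lambda),F_0)$ for all large $\lambda$, and these data have the same charge density as $g$.
\end{Rq}

For the second result, let
\[
\|f_0\|_N:=\sum_bm_b^N,\qquad\|F_0\|_N:=\sup_x\sum_{k\le N+1}\langle x\rangle^{2+k}|\nabla^kF_0|,\qquad Q:=\iint f_0\,dv\,dx .
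\]
The distance from $F_0$ to the Coulomb field is measured by $d_1:=0$ and, for $R\ge2$,
\[
d_R:=\sup_{R\le\langle x\rangle\le2R}\ \sum_{k\le N+1}R^{2+k}\Big|\nabla^k\Big(F_0-\Big(\frac{Qx}{4\pi|x|^3},0\Big)\Big)\Big| .
\]

\begin{Th}\label{th2}
Let $N\ge1$ and $\Lambda\ge1$. There exist $\epsilon_0>0$ and $C>0$ such that the following holds. If $(f_0,F_0)\in C^N\times C^{N+1}$ is an initial data set with $\|F_0\|_N\le\Lambda$ and $\|f_0\|_N\le\epsilon_0$, then the solution is global. Let $\mathcal E:=\|F_0\|_N+\|f_0\|_N$, let $|\beta|\le N-1$, and let $(\alpha,\ua,\rho,\sigma)$ be the null components of $\LL_{Z^\beta}F$.
\begin{itemize}
\item Pointwise decay of the field:
\[
|\ua|\le\frac{C\mathcal E}{\tau_+\tau_-},\qquad|\alpha|\le\frac{C\mathcal E}{\tau_+^2},\qquad|\rho|+|\sigma|\le\frac C{\tau_+^2}\Big(\mathcal E+\sum_{\tau_-/3\le R\le\tau_+}d_R\Big).
\]
\item Uniform energy bound:
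\[
\int_{|x|\le t}\tau_+\big(|\alpha|^2+|\rho|^2+|\sigma|^2\big)+\tau_-|\ua|^2\,dx\le C\Big(\mathcal E^2+\sum_Rd_R^2\Big).
\]
\item Decay of velocity averages:
\[
\int|f|\,dv+\big|J[\hZ^\beta f]\big|\le\frac{C\|f_0\|_N}{\tau_+^2\tau_-},\qquad\int|f|\frac{dv}{(v^0)^2}\le\frac{C\|f_0\|_N}{\tau_+^3}.
\]
\end{itemize}
\end{Th}

\begin{Rq}
Assume that \eqref{hypB} is small. The embeddings $W^{6,1}(\R^6)\subset C^0$ and $H^2(\R^3)\subset C^0$, applied on dyadic blocks, show that Theorem \ref{th2} applies with $N=n-3$ and that $\sum d_R^2<\infty$. So the estimates hold for $n-4$ derivatives. Compared with \cite{B1}:
\begin{itemize}
\item The weight $\langle x\rangle^{2n+3}$ and the smallness of the field are no longer needed.
\item The factors $\log(3+t)$ on $\alpha$, $\ua$ and $\log^{2M}(3+t)$ on the interior energy disappear.
\item The factor $\log^2(3+t)$ on $\rho$, $\sigma$ becomes $\log^{1/2}(2\tau_+/\tau_-)$. It disappears if $\sum d_R<\infty$.
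\end{itemize}
\end{Rq}

\begin{Rq}
Some integrability in $v$ is needed to define $J[f]$. In Section \ref{sec8} we show that the Dini condition, the smallness condition \eqref{hyp2} and the sum of the $d_R$ cannot be removed either. The counterexample to the removal of \eqref{hyp2} has $f\le0$, and we prove nothing about general large nonnegative data. Unlike \cite{WY}, we need quantitative bounds on $\nabla f_0$. Finally, we do not recover the estimates of \cite{B1} involving modified vector fields, nor its additional bounds in the exterior of the light cone.
\end{Rq}

\subsection{Key elements of the proof}

We follow \cite{WY} in splitting $f_0$ dyadically and in iterating the representation formula of Glassey and Strauss \cite{GS86}. The difficulty is that we cannot afford to lose a single factor $\log R$ or $\log P$ on a block.

\subsubsection{Proper time}
The characteristics and the complete lifts $\hZ f$ of \cite{FJS} are estimated in proper time, which satisfies $d\tau^2\le du\,d\uu$. This is a symmetric form of the parametrization by $u=t-|x|$ used in \cite{B1}. It gives bounds which are uniform in the momentum. The derivatives $\hZ f$ grow almost linearly in time, but this growth is exactly compensated in the field equations.

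\subsubsection{The momentum support at a point}
In a critical field, a trajectory drifts from a straight line by almost $t$. The usual argument for the decay of $\int f\,dv$ then fails. Instead, we represent the trajectories by an exponential map and study its Jacobi fields in the rest frame of the particle. This is a covariant version of the method of Bardos and Degond \cite{BD}.

\subsubsection{Backward light cones}
The Glassey--Strauss kernels are singular at high momentum. We show that they are integrable on each block with no loss in $P$, because the block fills a thin shell which backward cones cross transversally.

\subsection{Structure of the paper}
Section \ref{sec2} contains the notations and the representation formula, and Section \ref{sec3} sets up the iteration. Sections \ref{sec4} and \ref{sec5} deal with one block of the Vlasov field and with the electromagnetic field it generates. The two theorems are proved in Sections \ref{sec6} and \ref{sec7}. Section \ref{sec8} is about optimality.

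\section{Notations and preliminaries}\label{sec2}

\subsection{Basic notations}

We write $\bx=(t,x)$, $\bv=(v^0,v)$, $\hbv=(1,\hv)$, $u=t-|x|$, $\uu=t+|x|$ and $e=x/|x|$. The symbol $|\cdot|$ always denotes a Euclidean norm, and $\partial=\partial_{t,x}$. A field $G=(E,B)$ acts on four-vectors by
\[
G(\xi^0,\xi)=(E\cdot\xi,\ \xi^0E+\xi\times B),
\]
which identifies it with an element of $\mathfrak{so}(1,3)$. Its null components are $\alpha=E_\perp+e\times B$, $\ua=E_\perp-e\times B$, $\rho=e\cdot E$ and $\sigma=e\cdot B$, where $E_\perp=E-\rho e$. Since $G\bx=(|x|\rho,\ t\rho e+\frac12\uu\,\alpha+\frac12u\,\ua)$,
\[
\NN(G):=\tau_-|G|+|G\bx|+|x\cdot B|\ \sim\ \tau_-|\ua|+\tau_+(|\alpha|+|\rho|+|\sigma|).
\]
Up to Section \ref{sec6}, the constants in $\lesssim$ and $\sim$ depend only on $a$. We will freely use that $a(r')\le a(r)\le(r'/r)^{1/8}a(r')$ for $r\le r'$. In particular,
\begin{equation}\label{sums}
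\int_0^ta(R+s)\,ds\lesssim t\,a(R+t),\qquad\sum_{R\lesssim r}a(R)\Big(\frac Rr\Big)^{\frac14}\lesssim a(r),\qquad\sum_{R\lesssim\tau_+}a(R)\min\Big(1,\frac R{\tau_-}\Big)^{\frac14}\lesssim\tau_+W .
\end{equation}
Let $\phi(u):=a(1+|u|)/(1+|u|)$, which is integrable on $\R$. As $\tau_+W\le a(\tau_-)\log(2\tau_+/\tau_-)$, we have
\begin{equation}\label{W}
a(\tau_-)/\tau_+\lesssim W\lesssim1/\tau_+,\qquad W\lesssim\sqrt{\phi(u)\phi(\uu)}.
\end{equation}

\subsection{Commutation vector fields}

The set $\mathbb K$ consists of the four translations and of seven homogeneous vector fields. These are the scaling $S=\bx\cdot\partial$ and the fields $Z=(\Omega\bx)\cdot\partial$, where $\Omega$ runs over the standard basis of $\mathfrak{so}(1,3)$. For the latter we set
\[
\hZ=Z+(\Omega\bv)\cdot\nabla_v,\qquad\LL_ZG=Z(G)+[G,\Omega].
\]
In such expressions $\nabla_v$ is paired with the spatial part of the four-vector. For a translation, $\hZ=\LL_Z=Z$. For the scaling we use the normalization $\widehat S=S+2$ and $\LL_S=S+1$. For a word $Z^\beta$, we denote by $\beta_T$ and $\beta_H$ the numbers of translations and of homogeneous fields in it.

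Let $T_F:=\bv\cdot\partial+(F\bv)\cdot\nabla_v$. The invariance of the system under the Poincar\'e group and the scaling gives two facts. If $G$ solves \eqref{M} with source $J[f]$, then $\LL_{Z^\beta}G$ solves it with source $J[\hZ^\beta f]$. If $T_Ff=0$, then
\begin{equation}\label{comm}
T_F\hZ^\beta f=-\sum_{|\beta'|\ge1}\big((\LL_{Z^{\beta'}}F)\bv\big)\cdot\nabla_v\hZ^{\beta''}f,
\end{equation}
where $(\beta',\beta'')$ runs over the splittings of $\beta$ into two complementary subwords.

We will also use
\begin{equation}\label{null}
|(G\bv)\cdot\nabla_vh|\lesssim|G|\sum_{Z\text{ hom.}}|\hZ h|+|G\bx|\,|\partial h|,\qquad\quad|u|\,|\partial h|\lesssim\sum_{Z\text{ hom.}}|Zh|.
\end{equation}
The second inequality is classical. The first one holds because, at a given point, $(G\bx)\cdot\partial+(G\bv)\cdot\nabla_v$ is the complete lift of the Lorentz generator $\Omega=G$.

\subsection{Timelike curves}

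Let $t\mapsto X(t)$ have velocity $\widehat V$, and let $d\tau=dt/V^0$ be its proper time. The functions $u$ and $\uu$ increase along the curve, and $d\tau\le(\dot u\,\dot{\uu})^{1/2}dt$. By the Cauchy--Schwarz inequality, for $p_1,p_2\ge0$,
\begin{equation}\label{CS}
\int_{t\ge T}\sqrt{p_1(u)p_2(\uu)}\,d\tau\le\Big(\int_\R p_1\int_{\uu(T)}^\infty p_2\Big)^{1/2}.
\end{equation}
Thus $\int W\,d\tau\lesssim1$, and $\int_{t\ge T}W\,d\tau\to0$ as $T\to\infty$, uniformly over all curves. It follows that $\int W\,d\tau\to0$ as $\inf V^0\to\infty$.

We set $z:=X-t\widehat V=t(e-\widehat V)-ue$. We have
\begin{equation}\label{udot}
2\dot u=(V^0)^{-2}+|\widehat V-e|^2,\qquad|z|\le|u|+t\sqrt{2\dot u},\qquad|\widehat V-e|\le(V^0)^{-2}+2|z|/t .
\end{equation}
The last bound follows from $|\widehat V|\,\big|e-V/|V|\big|\le2|z|/t$.

\subsection{Representation of the electromagnetic field}

Fix $(t,x)$. For $0\le s\le t$, $\omega\in\mathbb S^2$ and $\xi\perp\omega$, let
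\[
y=x-(t-s)\omega,\quad\kappa=1-\hv\cdot\omega,\quad q=-\frac{\hv-(\hv\cdot\omega)\omega}\kappa,\quad\Pi_\omega(\xi)=(\xi,\omega\times\xi),\quad k=(\omega,0)+\Pi_\omega(q).
\]
We define
\begin{gather*}
\II[h]=\frac t{4\pi}\iint\Pi_\omega(q)\,h(0,x-t\omega,v)\,dv\,d\omega,\qquad\TT[h]=\frac1{4\pi}\int_0^t\!\!\iint\frac{k}{(v^0)^2\kappa}\,h(s,y,v)\,dv\,d\omega\,ds,\\
\Ss[G,h]=\frac1{4\pi}\int_0^t(t-s)\iint\Pi_\omega\big((G(s,y)\hbv)\cdot\nabla_vq\big)\,h(s,y,v)\,dv\,d\omega\,ds .
\end{gather*}
Let $h$, $h_i$, $G_i$ be continuous, with $h$ and $h_i$ compactly supported in $v$, and assume that
\[
(\partial_t+\hv\cdot\nabla_x)h+\sum_i\nabla_v\cdot(h_i\,G_i\hbv)=0 .
\]
The Glassey--Strauss formula \cite[Theorem 3]{GS86} (see also \cite[Section 4]{WY}) states that the field of the retarded potential of $J[h]\mathbf 1_{t>0}$ equals
\begin{equation}\label{GS}
\frac t{4\pi}\int(\omega,0)\,J^0[h](0,x-t\omega)\,d\omega+\FF,\qquad\FF:=\II[h]+\TT[h]+\sum_i\Ss[G_i,h_i].
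\end{equation}
This identity is linear in $h$ and in the flux $\sum h_iG_i\hbv$. Mollification in $x$ therefore extends it to distributional solutions.

A solution of \eqref{M} with data $G_0=(E_0,B_0)$ is the sum of this retarded field and of the free wave with data $(G_0,(\nabla\times B_0,-\nabla\times E_0))$. Let $\HH[G_0]$ be the sum of this free wave and of the first term of \eqref{GS}, in which we replace $J^0$ by $\nabla\cdot E_0$. Since $\nabla\cdot B_0=0$, Kirchhoff's formula shows that $\HH[G_0]$, written in the complex notation $\Psi=E_0+iB_0$, is the mean over $\omega$ of
\[
\big(\Psi-t\,\omega\cdot\nabla\Psi-it\,\nabla\times\Psi+t\,\omega\,\nabla\cdot\Psi\big)(x-t\omega).
\]
We integrate the derivatives tangent to the sphere by parts, using $\int\nabla_{\mathbb S^2}g=2\int\omega g$. They contribute $2i\omega\times\Psi+\Psi-3(\omega\cdot\Psi)\omega$. The normal derivative $\Phi=\omega\cdot\nabla\Psi$ contributes $-t(\Phi-(\omega\cdot\Phi)\omega+i\omega\times\Phi)$. We obtain a formula of Kirchhoff--d'Adh\'emar type \cite{PR},
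\begin{equation}\label{Hform}
\HH[G_0]=\frac1{4\pi}\int\Big[\Pi_\omega(q_0)-\big((\omega\cdot E_0)\omega,(\omega\cdot B_0)\omega\big)\Big](x-t\omega)\,d\omega,
\end{equation}
where $q_0=(2-t\,\omega\cdot\nabla)\big(E_0-(\omega\cdot E_0)\omega-\omega\times B_0\big)$.

\begin{Lem}\label{kernel}
We have $|\hv-\omega|^2\le2\kappa$ and $|q|+|k|\lesssim\kappa^{-1/2}$. Moreover, with $\NN$ and $\alpha$ evaluated at $(t,x)$,
\[
|(G\hbv)\cdot\nabla_vq|\le\frac{|G\hbv|}{v^0\kappa},\qquad\NN(\Pi_\omega(\xi))\lesssim(1+|x-t\omega|)|\xi|,\qquad|\alpha(\Pi_\omega(\xi))|\lesssim|\omega-e|^2|\xi| .
\]
\end{Lem}
\begin{proof}
The first two bounds are immediate. Let $l=v^0\kappa$. In the coordinates $(q,l)$, the Minkowski metric restricted to the mass shell is $l^2|dq|^2+dl^2/l^2$. The vector $G\hbv$ is tangent to the mass shell and its Minkowski length is at most $|G\hbv|$, which gives the next bound. For the last two, we compute
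\[
\Pi_\omega(\xi)\bx=\big(\xi\cdot x,\ (t-x\cdot\omega)\xi+(\xi\cdot x)\omega\big),\qquad\alpha(\Pi_\omega(\xi))=(1-e\cdot\omega)\xi+(e\cdot\xi)(\omega-e),
\]
and we note that $|u|$, $|t-x\cdot\omega|$ and $|x\times\omega|$ are at most $|x-t\omega|$.
\end{proof}

\begin{Lem}\label{data}
Let $g_R:=\sup_{R\le\langle y\rangle\le2R}(|G_0|+R|\nabla G_0|)$. With sums over $\tau_-/3\le R\le\tau_+$,
\[
|\HH[G_0]|\lesssim\frac1{\tau_+}\sum Rg_R,\qquad\NN(\HH[G_0])\lesssim\frac1{\tau_+}\sum R^2g_R,\qquad|\alpha(\HH[G_0])|\lesssim\frac1{\tau_+^3}\sum R^3g_R .
\]
\end{Lem}
\begin{proof}
The set of $\omega$ such that $R\le\langle x-t\omega\rangle\le2R$ is empty unless $\tau_-/3\le R\le\tau_+$. Its measure is $O(R^2/\tau_+^2)$, and $|\omega-e|\lesssim R/\tau_+$ on it. We apply Lemma \ref{kernel} to the first term of \eqref{Hform}, with $|q_0|\lesssim\tau_+g_R/R$. The second term is $O(g_R)$, and its $\alpha$ component is $O(|\omega-e|g_R)$.
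\end{proof}

\section{The iteration and strategy of the proof}\label{sec3}

Let $1\le\Lambda_0\le\Lambda_1$ be two constants, to be fixed in Section \ref{sec6}. We write $\lesssim_\Lambda$ when the implicit constant may depend on them. Let $\XX$ be the set of $C^1$ fields $F$ on $\R_+\times\R^3$ such that, for $G=F$ and for $G=\LL_ZF$ with $Z$ homogeneous,
\begin{equation}\label{X}
\NN(G)\le\Lambda_0\,a(\tau_+),\qquad|G|+|(\partial F)\bx|\le\Lambda_1W,\qquad|\partial F|\le\Lambda_1\frac{\phi(u)}{\tau_+}.
\end{equation}
For $F\in\XX$, let $f$ solve $T_Ff=0$ with data $f_0$, and let $F'$ solve \eqref{M} with source $J[f]$ and data $F_0$. The main step is to show that $F'\in\XX$.

Choose $\chi\in C_c^\infty(]1/2,2[)$ with $\sum_R\chi(r/R)=1$ for $r\ge1$. Then $f=\sum_bf_b$, where $T_Ff_b=0$ and $f_b(0)=\chi(\langle x\rangle/R)\chi(v^0/P)f_0$. The function $f_b$ and its derivatives vanish outside the open set $\UU_b$ of points $(t,x,v)$ swept by the characteristics issued from $D_b$. For a given block, we set
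\[
m:=m^1_b,\qquad\mu_b:=\frac mR,\qquad t_R:=R+t,\qquad w(t):=R+\frac t{P^2},\qquad U:=R+|u|.
\]
Since $f$ is not small, we have to keep track of the constants for large $P$.

\begin{Def}
We write $A\preceq A'$ if $A\le C_{R,P}A'$, where $C_{R,P}$ depends only on $(R,P,a,\Lambda_0,\Lambda_1)$ and
\[
\sup_{R,P}C_{R,P}<\infty,\qquad\limsup_{P\to\infty}C_{R,P}\le C(a)\quad\text{for each }R,
\]
with $C(a)$ independent of $R$, $\Lambda_0$ and $\Lambda_1$. We write $A\approx A'$ if $A\preceq A'\preceq A$.
\end{Def}
For instance, $\Lambda_1P^{-1/4}\preceq1$. The following lemma will be applied to finitely many families of constants.

\begin{Lem}\label{sum}
Let $(C_{R,P})$ be as above and assume \eqref{hyp1}--\eqref{hyp2}. If $\epsilon$ is small enough, then $\sum_PC_{R,P}\,\mu_{R,P}\lesssim a(R)$ for all $R$, with a constant independent of $\Lambda_0$ and $\Lambda_1$.
\end{Lem}
\begin{proof}
Let $C_*=\sup C_{R,P}$. Choose $R_1$ such that $C_*a_0(R)\le a(R)$ for $R>R_1$. Then choose $P_1$ such that $C_{R,P}\le C(a)+1$ for $R\le R_1$ and $P>P_1$. All these blocks are handled by \eqref{hyp1}. Finitely many blocks remain, and by \eqref{hyp2} they contribute at most $a(R_1)$ if $\epsilon$ is small.
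\end{proof}

\section{Estimates for the Vlasov field}\label{sec4}

In this section $F\in\XX$ and the block $b=(R,P)$ are fixed.

\subsection{The characteristics}

Along a characteristic, $d\bX/d\tau=\bV$ and $d\bV/d\tau=F\bV$. The bivector $M=\bX\wedge\bV=(0,z)\wedge\bV$ satisfies $|M|\sim V^0|z|$ and
\[
\frac{dM}{d\tau}=\big(F\bX\wedge\bV+\bX\wedge F\bV\big)-F\bX\wedge\bV .
\]
The term in parentheses is bilinear in $F$ and $M$. By Gr\"onwall's inequality, for $t$ and $t'$ in either order,
\begin{equation}\label{char}
V^0(t)\le I\,V^0(t'),\qquad V^0(t)|z(t)|\lesssim I\Big(V^0(t')|z(t')|+\Lambda_0\Big|\int_{t'}^ta(\tau_+)\,ds\Big|\Big),
\end{equation}
where $I=\exp(C\Lambda_1\int W\,d\tau)\lesssim_\Lambda1$, the integral being taken between $t'$ and $t$. Moreover $V(t)$ converges, since $\int|F|V^0d\tau<\infty$.

\begin{Lem}\label{supp}
Let $\zeta(t):=\Lambda_0\,t\,a(t_R)/P$. On $\UU_b$ we have $|z|\preceq R+\zeta(t)$ and
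\begin{equation}\label{A1}
v^0\approx P,\qquad\tau_+\sim t_R,\qquad|z|\preceq R+\frac tP,\qquad u\ge-2R,\qquad R+|u|\approx w(t).
\end{equation}
Furthermore, $R\lesssim_\Lambda1+|z|+t/P$ and $\Lambda_1\int W\,d\tau\preceq1$ along the characteristics of $\UU_b$.
\end{Lem}
\begin{proof}
By \eqref{char}, $V^0\gtrsim_\Lambda P$. Hence $\int W\,d\tau\to0$ as $P\to\infty$, so that $I\preceq1$ and $V^0\approx P$. The bounds on $\tau_+$ and the lower bound on $u$ hold for any timelike curve issued from $D_b$. By \eqref{char} and \eqref{sums}, $|z|\preceq R+\zeta$. Since $\Lambda_0a(r)\le1$ for large $r$, we have $\zeta\le t/P+C_\Lambda/P$, which bounds $|z|$. Exchanging the roles of $0$ and $t$ in \eqref{char} gives the bound on $R$. Finally, \eqref{udot} yields $P^{-2}\preceq\dot u\preceq P^{-2}+R^2/t_R^2$. We integrate this from $u(0)\in[-2R,0]$.
\end{proof}

\subsection{First order derivatives}

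\begin{Pro}\label{deriv}
For any homogeneous $Z$,
\[
|f_b|+R|\partial f_b|\preceq\frac m{R^3P^3},\qquad|\hZ f_b|\preceq\frac m{R^3P^3}\Big(1+\frac{\zeta(t)}R\Big).
\]
\end{Pro}
\begin{proof}
We normalize $m=R^3P^3$. Let $A_0=|\partial f_b|$ and $A_1=\sum_{Z\text{ hom.}}|\hZ f_b|$ along a characteristic. At $t=0$, equation \eqref{V} and $|F|\lesssim\Lambda_0/R$ give $RA_0+A_1\lesssim1+\Lambda_0/P\preceq1$. By \eqref{comm}, \eqref{null} and \eqref{X},
\begin{equation}\label{sys}
\frac{dA_0}{d\tau}\lesssim\Lambda_1WA_0+\Lambda_1\frac{\phi(u)}{\tau_+}A_1,\qquad\frac{dA_1}{d\tau}\lesssim\Lambda_1WA_1+\Lambda_0\,a(\tau_+)A_0 .
\end{equation}
Let $\lambda=R+t/(\Lambda_1P)$ and $Y=A_0+A_1/\lambda$. As $\lambda$ increases,
\[
\frac{dY}{d\tau}\lesssim\Big(\Lambda_1W+\frac{\Lambda_0\,a(\tau_+)}\lambda+\frac{t\,\phi(u)}{P\tau_+}+\Lambda_1R\frac{\phi(u)}{\tau_+}\Big)Y .
\]
We claim that the integral of each of the four coefficients is $\preceq1$. For the first one this is Lemma \ref{supp}. The second integral is $\preceq\Lambda_0\int_0^\infty a(t_R)(RP+t/\Lambda_1)^{-1}dt$, which is bounded and tends to $0$ as $P\to\infty$. The third one is $\preceq\int\phi\,du$, because $dt/(V^0)^2\le2\,du$.

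For fixed $R$, the fourth integral tends to $0$ as $P\to\infty$, since $\phi(u)/\tau_+\lesssim W$. It remains to bound it uniformly in $R$. By Lemma \ref{supp} and \eqref{udot}, $R\lesssim_\Lambda\tau_-+t\sqrt{\dot u}$ and $\sqrt{\dot u}\,d\tau\le\sqrt2\,du$. Therefore
\[
\int R\,\frac{\phi(u)}{\tau_+}\,d\tau\lesssim_\Lambda\int W\,d\tau+\int\phi\,du\lesssim1 .
\]
We conclude that $A_0\le Y\preceq1/R$. Inserting this in the second inequality of \eqref{sys} gives the bound on $A_1$.
\end{proof}

\subsection{The momentum support at a point}

\begin{Pro}\label{vol}
For all $(t,x)$,
\begin{equation}\label{A2}
\big|\{v:(t,x,v)\in\UU_b\}\big|\preceq\frac{R^3P^3}{t_R^2\,w(t)}.
\end{equation}
\end{Pro}
\begin{proof}
\emph{Step 1: the case $|z|\preceq R$.} The set $\{v^0\preceq P,\ |x-t\hv|\preceq R\}$ has volume $\preceq P^3$. Its volume is also $\preceq P^3(R/t)^2$, since the direction of $v$ lies in a cap of radius $\preceq R/t$ when $|\hv|\ge1/2$, and $\preceq P^5(R/t)^3$, since $dv=(v^0)^5d\hv$. These three bounds give \eqref{A2} whenever $|z|\preceq R$ on $\UU_b$ at time $t$.

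\emph{Step 2: an exponential map.} Let $K\ge1$ be large. We write $o(1)$ for a quantity which tends to $0$ as $K\to\infty$, uniformly in everything except $a,\Lambda_0,\Lambda_1$. Each characteristic of $\UU_b$ has a time $t_1\le C_\Lambda KRP$ at which $t_1=KRV^0(t_1)$. We have $\zeta(t_1)\lesssim_\Lambda KR\,a(t_1)$ and $t_1\ge K$. Hence $|z(t_1)|\le r_b$, for a number $r_b$ satisfying $r_b=o(1)KR$ and, once $K$ is fixed, $r_b\preceq R$. For the same reason, $|z|\preceq R$ as long as $t\le C_\Lambda KRP$. By Step 1, we only have to treat $t>C_\Lambda KRP$.

For $|\bar z|\le r_b$ and \emph{any} $p\in\R^3$, define a curve $\bX(\tau;\bar z,p)$ as follows. It equals $(0,\bar z)+\tau\bp$ for $\tau\le KR$, and it is a characteristic for $\tau\ge KR$. Each characteristic of $\UU_b$ coincides with such a curve after $t_1$.

Fix one of these curves and let $\tau\ge KR$, so that $t\ge K$. Then $\int W\,d\tau=o(1)$, and \eqref{char} gives
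\[
V^0=(1+o(1))p^0,\qquad t=(1+o(1))p^0\tau,\qquad|z|=o(1)\tau,\qquad\bX=\frac t{V^0}\bV+(0,z).
\]
In particular $|G\bV|\lesssim|G\bX|/\tau+|G|$ for any field $G$.

\emph{Step 3: the field in the rest frame.} Let $\|\xi\|_\bV$ be the Euclidean norm of the four-vector $\xi$ in the rest frame of $\bV$. If $\|\xi\|_\bV\le1$, we can write
\[
\xi=c\bV+\xi'=(c'+\Omega)\bV,\qquad\Omega\in\mathfrak{so}(1,3),\qquad|c|+|\xi'|+|c'|+|\Omega|\lesssim1 .
\]
It suffices to check this on the orthonormal basis made of $\bV$, of $\mathbf n=(|V|,V^0V/|V|)$ and of two spatial unit vectors orthogonal to $V$. We have $|\mathbf n-\bV|\le\sqrt2$, and the last three vectors are images of $\bV$ under boost generators of size $O(1)$.

By the first decomposition and antisymmetry, the operator norm of $F$ for $\|\cdot\|_\bV$ is $\lesssim|F\bV|+|F|$. For the second decomposition, let $Z=((c'+\Omega)\bx)\cdot\partial$. At the point $\bX$,
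\[
\frac t{V^0}\nabla_\xi F=\LL_ZF-c'F-[F,\Omega]+O(|z|)\,\partial F .
\]
Since $\Omega\bV=(c-c')\bV+\xi'$, we have $|[F,\Omega]\bV|\lesssim|F\bV|+|F|$. Also $\|G\bV\|_\bV\le|G\bV|$, because $G\bV$ is Minkowski orthogonal to $\bV$. Using \eqref{X}, we get for all $\xi$
\[
\|F\xi\|_\bV+\tau\|(\nabla_\xi F)\bV\|_\bV\lesssim_\Lambda\psi\,\|\xi\|_\bV,\qquad\psi:=W+\frac{a(\tau_+)}\tau+o(1)\,\tau\frac{\phi(u)}{\tau_+}.
\]
Now $\int_{KR}^\infty\psi\,d\tau=o(1)$. Indeed $d\tau/\tau\sim dt/t$, and $\tau\,d\tau/\tau_+\lesssim dt/(V^0)^2\le2\,du$.

\emph{Step 4: Jacobi fields.} The hyperbolic distance between $\bV$ and $\bp$ is at most $\int\|F\bV\|_\bV\,d\tau=o(1)$, so that $\|\cdot\|_\bV\sim\|\cdot\|_\bp$. Let $\delta\bp$ be a unit vector tangent to the mass shell at $\bp$. The corresponding variation $\xi$ of $\bX$ solves
\[
\frac{d^2\xi}{d\tau^2}=F\frac{d\xi}{d\tau}+(\nabla_\xi F)\bV,\qquad\xi(KR)=KR\,\delta\bp,\qquad\frac{d\xi}{d\tau}(KR)=\delta\bp .
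\]
By Step 3 and Gr\"onwall's inequality, in the norm $\|\cdot\|_\bp$,
\[
\xi=\tau(\delta\bp+o(1)),\qquad\bV=\bp+o(1),\qquad\bX-(0,\bar z)=\tau(\bp+o(1)).
\]
Hence $dt\,dX=(1+o(1))\tau^3\,d\tau\,dp/p^0$ and $t^2-|X-\bar z|^2=(1+o(1))\tau^2$. We now fix $K$ large enough. As $dt=V^0d\tau$ at fixed $p$, we obtain at fixed $t$
\begin{equation}\label{jac}
dX\sim t^3(p^0)^{-5}dp=t^3\,d\widehat p,\qquad0\le t-|X-\bar z|\le2t/(p^0)^2 .
\end{equation}
The map $\widehat p\mapsto X(t;\bar z,p)$ is of class $C^1$, because the velocity is continuous at $\tau=KR$. It equals $\bar z+t\widehat p$ when $p^0\ge t/(KR)$, and we extend it by this formula to $|\widehat p|\ge1$. This gives a proper local diffeomorphism of $\R^3$, which is therefore injective.

\emph{Step 5: conclusion.} The flow of $T_F$ preserves $dx\,dv$. So on $\{KRp^0<t\}$ the map $(\bar z,p)\mapsto(X,V)(t)$ has Jacobian $1-KR\,\widehat p\cdot E$, where $E$ is evaluated at $\tau=KR$. This Jacobian is $\lesssim1+\Lambda_1/p^0$ in absolute value. For $\varphi\ge0$, the area formula and \eqref{jac} give
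\begin{align*}
\iint\varphi(x)\mathbf 1_{\UU_b}(t,x,v)\,dv\,dx&\preceq\int_{|\bar z|\le r_b}\int_{p^0\approx P}\varphi(X(t;\bar z,p))\,dp\,d\bar z\\
&\preceq\frac{P^5}{t^3}\int\varphi(x)\,\big|\{|\bar z|\le r_b:\ 0\le t-|x-\bar z|\preceq t/P^2\}\big|\,dx .
\end{align*}
The last set is the intersection of a ball and a spherical shell, so its volume is $\preceq R^2\min(R,t/P^2)$. This proves \eqref{A2} for almost every $x$. The left-hand side of \eqref{A2} is lower semicontinuous, since $\UU_b$ is open. So the bound holds for every $x$.
\end{proof}

\section{The field generated by one block}\label{sec5}

We say that a set $\UU$ of points $(t,x,v)$ is \emph{adapted} to $b$ if it satisfies \eqref{A1} and \eqref{A2}. Fix such a set and a point $(t,x)$. With $y=x-(t-s)\omega$, define the measures
\[
d\nu_s:=(RP)^{-3}\,\mathbf 1_\UU(s,y,v)\,dv\,d\omega,\qquad d\nu:=d\nu_s\,ds,\qquad0\le s\le t .
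\]
In this section $\tau_\pm$, $u$ and $U$ refer to the point $(t,x)$, and $s_R=R+s$. If the backward cone of $(t,x)$ meets $\UU$, then $u\ge-2R$ and $\tau_+\sim t_R$. We assume that this is the case.

\subsection{Integrals over backward light cones}

\begin{Lem}\label{cone}
At the points of $\UU$ on the cone,
\begin{equation}\label{geo}
\kappa\succeq P^{-2},\qquad1+|x-t\omega|\preceq R+s\sqrt\kappa,\qquad w(s)\preceq U\preceq R+s\kappa .
\end{equation}
Moreover, for $0<\vartheta\le2$,
\begin{equation}\label{nu}
\nu_s(\kappa\le\vartheta^2)\preceq\frac{\vartheta^2}{\tau_+^2\,w(s)},\qquad\nu(\kappa\le\vartheta^2)\preceq\frac{(P\vartheta)^{3/2}}{\tau_+^2}.
\end{equation}
\end{Lem}
\begin{proof}
The first bound in \eqref{geo} is clear. The second one follows from $x-t\omega=y-s\omega=(y-s\hv)+s(\hv-\omega)$. As $-2R\le s-|y|\le u$, we have $w(s)\preceq U$. For the last bound, we may assume that $u\ge0$, and we use $u\le t-x\cdot\omega=s-y\cdot\omega$. This is $\lesssim R$ if $s\le R$. If $s\ge R$, we write
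\[
2s(s-y\cdot\omega)=|y-s\omega|^2+s^2-|y|^2\preceq R^2+s^2\kappa+s\,w(s)\preceq s(R+s\kappa).
\]

For \eqref{nu} we may assume that $P\vartheta\succeq1$. By \eqref{geo}, $\omega$ lies in a set of measure $\preceq(R+s\vartheta)^2/\tau_+^2$. For fixed $\omega$, the set of admissible $v$ has volume
\begin{equation}\label{vv}
\preceq R^3P^3\min\Big(\frac1{s_R^2\,w(s)},\frac{\vartheta^2}{R^3}\Big),
\end{equation}
by \eqref{A2} and $|\hv-\omega|\le\sqrt2\,\vartheta$. If $s\vartheta\ge R$ we use the first entry of the minimum. Otherwise we use the second one, and $w(s)\preceq R$. This proves the bound on $\nu_s$. Integrating it in $s$ gives the bound on $\nu$ when $t\le R$. Assume now that $t\ge R$.

\emph{Case $|x|\le t/4$.} Then $U\gtrsim\tau_+$. By \eqref{geo}, $s_R\succeq\tau_+$, and so $w(s)\approx w(t)$. Fix $\omega$. Where $t-s\ge t/4$ we have $\omega\cdot y\le0$, so that $\partial_s(s-|y|)\ge1$. Where $t-s\le t/4$ we have $s-|y|\ge t/4$. In both regions, the condition $|s-|y||\preceq w(t)$ confines $s$ to a set of length $\preceq w(t)$. By \eqref{vv}, the total mass of $\nu$ is $\preceq\tau_+^{-2}$.

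\emph{Case $|x|\ge t/4$.} For fixed $s$, after integration over the angle around $x$,
\begin{equation}\label{polar}
d\omega=\frac{2\pi|y|\,d|y|}{(t-s)|x|}.
\end{equation}
Here $|y|\lesssim s_R$, and $|y|$ lies in an interval of length $\preceq w(s)$. So the total mass of $\nu_s$ is $\preceq(s_R(t-s)t)^{-1}$. Taking the geometric mean with the first bound of \eqref{nu},
\[
\nu_s(\kappa\le\vartheta^2)\preceq\frac\vartheta{\tau_+^2\sqrt{s\,w(s)}}\sqrt{\frac t{t-s}} .
\]
By \eqref{geo}, the left-hand side vanishes unless $s\preceq P^2U$ and $U\preceq(P\vartheta)^2w(s)$. Together with $w(s)\ge s/P^2$, the latter gives $(s\,w(s))^{-1/2}\preceq P^{1/2}(P\vartheta)^{1/2}U^{-1/4}s^{-3/4}$. We conclude with
\[
\int_0^{\min(t,s_0)}s^{-3/4}\sqrt{\frac t{t-s}}\,ds\lesssim s_0^{1/4},\qquad s_0\approx P^2U .\qedhere
\]
\end{proof}

Summing \eqref{nu} over dyadic $\vartheta\succeq1/P$, we get
\begin{equation}\label{moments}
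\int\frac{d\nu_s}{\kappa^{3/2}}\preceq\frac P{\tau_+^2w(s)},\qquad\int\frac{d\nu_s}\kappa\preceq\frac{\log2P}{\tau_+^2w(s)},\qquad\int\frac{d\nu}\kappa\preceq\frac{P^2}{\tau_+^2},\qquad\int\frac{d\nu}{\kappa^{1/2}}\preceq\frac{P^{3/2}}{\tau_+^2}.
\end{equation}

\subsection{The Glassey--Strauss terms}

\begin{Pro}\label{terms}
Let $h$ vanish outside an adapted set, with $h(0)$ vanishing outside $D_b$. Assume that, at time $s$,
\[
|h|\le\frac{m\,H(s)}{R^3P^3},\qquad|G\hbv|\,|h|\le\frac{m\,\Gamma(s)}{R^3P^3},
\]
where $H$ is nondecreasing. Then $\II[h]=0$ for $|u|>2R$, and
\begin{gather}
R\,|\II[h]|+\NN(\II[h])\preceq\frac{mH(0)}{\tau_+},\label{I}\\
|\TT[h]|\preceq\frac m{\tau_+^2}\int_0^t\frac{H(s)\,ds}{P\,w(s)},\qquad\NN(\TT[h])+\sqrt{\tau_+U}\,|\TT[h]|\preceq\frac{mH(t)}{\tau_+},\label{T}\\
|\Ss[G,h]|\preceq\frac m{P^{1/4}\tau_+}\int_{s_R\succeq U}\frac{\Gamma(s)\,ds}{R^{3/4}s_R^{1/4}},\qquad\NN(\Ss[G,h])\preceq\frac m{P^{1/4}\tau_+}\int_0^t\Big(\frac{s_R}R\Big)^{3/4}\Gamma(s)\,ds .\label{S1}
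\end{gather}
If $\Gamma(s)=0$ for $s<RP$, we also have
\begin{equation}\label{S2}
|\Ss[G,h]|\preceq\frac{mP}{\tau_+}\sup_{s_R\succeq U}\Gamma(s),\qquad\NN(\Ss[G,h])\preceq\frac{mP^{1/2}}{\tau_+}\sup_{s\le t}s\,\Gamma(s).
\end{equation}
\end{Pro}
\begin{proof}
We use Lemma \ref{kernel} and \eqref{geo} throughout. In $\II[h]$ we have $|x-t\omega|\le2R$, so $\omega$ lies in a set of measure $\lesssim R^2/\tau_+^2$. As $\int_{v^0\le2P}\kappa^{-1/2}dv\lesssim P^3$, this gives \eqref{I}.

The kernel of $\TT$ is $\preceq P^{-2}\kappa^{-3/2}$, and the first bound of \eqref{T} follows from \eqref{moments}. Since $Pw(s)\ge\sqrt{Rs}$, we also have $P^{-2}\int\kappa^{-3/2}d\nu\preceq\tau_+^{-2}\sqrt{t/R}$. The second bound of \eqref{T} then follows from $P^{-2}\int\kappa^{-1}d\nu\preceq\tau_+^{-2}$ and from
\[
\NN(k)\preceq\tau_++R\kappa^{-1/2},\qquad\sqrt U\preceq\sqrt R+\sqrt{t\kappa}.
\]

Finally,
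\[
|\Ss[G,h]|\preceq\frac{m\tau_+}P\int\frac\Gamma\kappa\,d\nu,\qquad\NN(\Ss[G,h])\preceq\frac{m\tau_+}P\int(R+s\sqrt\kappa)\frac\Gamma\kappa\,d\nu,
\]
and only the times with $s_R\succeq U$ contribute. For \eqref{S1}, use the second bound of \eqref{moments} and $w(s)\gtrsim R^{3/4}s_R^{1/4}P^{-1/2}$. For \eqref{S2}, use the last two bounds of \eqref{moments}, and note that $R\preceq s\sqrt\kappa$ when $s\ge RP$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec6}

\subsection{Invariance of $\XX$}

Let $F\in\XX$. By Proposition \ref{deriv}, $J[f]$ is of class $C^1$, so that $F'\in C_tH^1_{loc}\cap C^1_tL^2_{loc}$. We let $Z$ be either an element of $\mathbb K$ or the identity. By \eqref{comm} and \eqref{GS},
\begin{equation}\label{rep}
\LL_ZF'=\HH[\LL_ZF'(0)]+\sum_b\FF^Z_b,\qquad\FF^Z_b:=\II[\hZ f_b]+\TT[\hZ f_b]+\Ss[F,\hZ f_b]+\Ss[\LL_ZF,f_b].
\end{equation}
For the identity, the last term is absent and we write $\FF_b$. Only the blocks with $R\lesssim\tau_+$ contribute. The bounds below show that the series converges locally uniformly, and hence that $F'\in C^1$.

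\begin{Pro}\label{block}
For $Z$ homogeneous or the identity,
\[
\NN(\FF^Z_b)\preceq\mu_b\Big[\Big(\frac R{\tau_+}\Big)^{\frac14}+a(\tau_+)\Big],\qquad|\FF^Z_b|\preceq\Lambda_0^2\,\frac{\mu_b}{\tau_+}\Big[\Big(\frac RU\Big)^{\frac14}+a(U)\Big].
\]
For a translation $\partial$, we have $\FF_b^\partial=0$ if $u<-2R$, and
\[
|\FF^\partial_b|\preceq\frac{\mu_b}{R\tau_+}\quad\text{if }|u|\le2R,\qquad|\FF^\partial_b|\preceq\Lambda_0^2\,\frac{\mu_b}{\tau_+\tau_-}\Big[\Big(\frac R{\tau_-}\Big)^{\frac14}+a(\tau_-)\Big]\quad\text{if }u>2R .
\]
\end{Pro}
\begin{proof}
\emph{Homogeneous fields.} We apply Proposition \ref{terms} with $H\approx1+\zeta/R$. The term $\II$ is acceptable by \eqref{I}. Using $Pw\ge\sqrt{Rs}$, $P^2w\ge s$ and $\Lambda_0/P\preceq1$, we deduce from \eqref{T} that
\[
|\TT|\preceq\frac{\mu_b}{\tau_+}\Big[\Big(\frac R{\tau_+}\Big)^{\frac12}+\Lambda_0\,a(\tau_+)\Big],\qquad\NN(\TT)\preceq\mu_b\Big[\frac R{\tau_+}+a(\tau_+)\Big].
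\]
These bounds suffice, since $U\lesssim\tau_+$.

In the terms $\Ss$, the field $G$ is $F$ or $\LL_ZF$. For $s\le RP$ we have $H\lesssim_\Lambda1$ and $|G|\lesssim_\Lambda1/s_R$. For $s\ge RP$, the identity $s\hbv=(s,y)-(0,y-s\hv)$ and \eqref{X} give $s|G\hbv|\preceq\Lambda_0+\Lambda_1/P\preceq\Lambda_0$. We can therefore take $\Gamma\preceq\Gamma_1+\Gamma_2$, with
\[
\Gamma_1=\frac{C_\Lambda}{s_R},\qquad\Gamma_2=\Lambda_0^2\,\frac{a(s_R)}{RP}\,\mathbf 1_{s\ge RP}.
\]
We use \eqref{S1} for $\Gamma_1$ and \eqref{S2} for $\Gamma_2$. Since $C_\Lambda P^{-1/4}\preceq1$ and $\Lambda_0^2P^{-1/2}\preceq1$, this gives the two stated bounds.

\emph{Translations, $u>2R$.} Here the backward cone meets $\{t=0\}$ outside the support of $f_b(0)$. The commutator of $Z$ with $\mathbf 1_{t>0}$ is carried by $\{t=0\}$. So, by Huygens' principle, $\FF_b^Z=\LL_Z\FF_b$ in this region, for every $Z\in\mathbb K$. The bound follows from the previous case and the second inequality of \eqref{null}.

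\emph{Translations, $|u|\le2R$.} We now have $H\approx1/R$ for $h=\partial f_b$. The terms $\II$, $\TT$ and $\Ss[F,\partial f_b]$ are bounded by \eqref{I}, \eqref{T} and \eqref{S1}. It remains to study $\Ss[\partial F,f_b]$. By \eqref{S1} it is $\lesssim_\Lambda P^{-1/4}\mu_b/\tau_+$, which gives the required behavior as $P\to\infty$ for fixed $R$.

To obtain a bound which is uniform in $R$, we first integrate in $v$. By \eqref{vv},
\[
\frac1{R^3P^3}\int\mathbf 1_{\UU_b}\frac{dv}\kappa\lesssim_\Lambda\frac{\ell(s)}{R^3},\qquad\ell(s):=\log\Big(1+\frac{P^2R^2}{s_R^2}\Big).
\]
Using \eqref{X}, \eqref{polar} and $|y|\lesssim s_R$, we find
\[
|\Ss[\partial F,f_b]|\lesssim_\Lambda\frac m{PR^3|x|}\iint_{|t-s-|y||\le|x|}\phi(s-|y|)\,\ell(s)\,d|y|\,ds .
\]
For fixed $s-|y|$, the variable $s$ lies in an interval of length $|x|$. The integral of $\ell$ over such an interval is $\lesssim P\min(R,|x|)$. As $\phi$ is integrable and $\tau_+\lesssim R+|x|$, we get $|\Ss[\partial F,f_b]|\lesssim_\Lambda m/(R^2\tau_+)$.
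\end{proof}

We now sum over the blocks. The data $\LL_ZF'(0)$ are determined by $F_0$ and $j(0)$. By \eqref{hyp1}, they satisfy $g_R\lesssim a(R)/R$ if $Z$ is homogeneous or the identity, and $g_R\lesssim a(R)/R^2$ if $Z$ is a translation. Let $G=F'$, or $G=\LL_ZF'$ with $Z$ homogeneous. Lemmas \ref{data} and \ref{sum}, Proposition \ref{block} and \eqref{sums} give
\[
\NN(G)\lesssim a(\tau_+),\qquad|G|\lesssim\Lambda_0^2\,W,\qquad|\partial F'|\lesssim\Lambda_0^2\,\frac{\phi(u)}{\tau_+}.
\]
By \eqref{A1} and \eqref{A2},
\begin{equation}\label{density}
\int|f_b|\,dv\preceq\frac m{\tau_+^2\,w(t)}\preceq\frac m{\tau_+^2\,U}\quad\text{on the support of the left-hand side},
\end{equation}
and therefore $\int|f|\,dv\lesssim W/\tau_+$. Finally,
\[
x^\mu\partial_\lambda F'_{\mu\nu}=(x^\mu\partial_\lambda-x_\lambda\partial^\mu)F'_{\mu\nu}+x_\lambda\,\partial^\mu F'_{\mu\nu},
\]
and the last term is $O(\tau_+|J[f]|)$. Hence $|(\partial F')\bx|\lesssim\Lambda_0^2W$.

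None of the implicit constants in these sums depends on $\Lambda_0$ or $\Lambda_1$. We fix $\Lambda_0$ large, then $\Lambda_1$ large compared with $\Lambda_0^2$, and finally $\epsilon$ as in Lemma \ref{sum}. Then $F'\in\XX$.

\subsection{Convergence, uniqueness and regularity}

Let $F^{(0)}=0$ and $F^{(n+1)}=(F^{(n)})'$. We work in a cone $\{|x|\le T-t\}$, with sections $B_t$. Only finitely many values of $R$ play a role there, and the corresponding numbers $m^1_b$ are summable.

Let $F\in\XX$, and let $\widetilde F$ be any locally Lipschitz field, with Vlasov blocks $\widetilde f_b$. In the cone, $f_b$ and $\widetilde f_b$ are supported in $\{v^0\le C_TP\}$, and $|\nabla_vf_b|\le C_TmP^{-4}$ by Proposition \ref{deriv}. The $L^2$ estimate for
\[
T_{\widetilde F}(f_b-\widetilde f_b)=((\widetilde F-F)\bv)\cdot\nabla_vf_b
\]
and the Cauchy--Schwarz inequality in $v$ give
\[
\|J[f_b-\widetilde f_b]\|_{L^2(B_t)}\le C_T\frac mP\int_0^t\|F-\widetilde F\|_{L^2(B_s)}\,ds .
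\]
We sum over $b$ and use the local energy estimate for \eqref{M}. This shows that $F^{(n)}$ converges in $L^\infty_tL^2_{loc}$. By \eqref{X}, it converges locally uniformly to a locally Lipschitz field $F$, which gives a solution of \eqref{V}--\eqref{M}. The same estimate proves uniqueness.

To see that $F\in C^1$, we use a fibre contraction argument in the manner of \cite{HP}. By \eqref{rep}, $\partial F^{(n+1)}=\Theta(F^{(n)},\partial F^{(n)})$. Here $\Theta(F,\mathbf G)$ is the right-hand side of \eqref{rep} in which $\partial F$ is replaced by a continuous tensor $\mathbf G$. The replacement is made in $\Ss[\partial F,f_b]$, and in the linear ODE satisfied by $(\nabla_xf_b,P\nabla_vf_b)$ along the characteristics of $F$. The derivative $\partial_tf_b$ is recovered from \eqref{V}. We truncate the entries of $\mathbf G$ at the uniform bound which $\partial F$ satisfies on $\XX$.

The coefficients of this ODE are bounded uniformly in $P$, and the kernels of $\TT$ and $\Ss$ have integrals $O(P^3)$ over $\{v^0\le C_TP\}$. Hence, uniformly for the $F^{(n)}$ and for $F$,
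\[
\|\Theta(F,\mathbf G)-\Theta(F,\widetilde{\mathbf G})\|_{L^\infty(B_t)}\le C_T\int_0^t\|\mathbf G-\widetilde{\mathbf G}\|_{L^\infty(B_s)}\,ds .
\]
So $\Theta(F,\cdot)$ has a continuous fixed point $\mathbf G$. The flows converge on each block, so that $\Theta(F^{(n)},\mathbf G)\to\Theta(F,\mathbf G)$ uniformly. The bounded function $L(t)=\limsup_n\|\partial F^{(n)}-\mathbf G\|_{L^\infty(B_t)}$ thus satisfies $L(t)\le C_T\int_0^tL$, and it vanishes.

Therefore $\partial F=\mathbf G$ is continuous and $F\in\XX$. The estimates of Theorem \ref{th1} follow from \eqref{X}, \eqref{density} and \eqref{char}. For the null components of $\partial F$, note that \eqref{null} and \eqref{X} give $\NN(\partial F)\lesssim_\Lambda a(\tau_+)+W$, that $\alpha(\partial F)$, $\rho(\partial F)$ and $\sigma(\partial F)$ are controlled by $\NN(\partial F)/\tau_+$, and that $W\lesssim1/\tau_+\lesssim a(\tau_+)$. Here the bound on $x\cdot\partial B$ comes from the formula for $x^\mu\partial_\lambda F_{\mu\nu}$ applied to the Hodge dual of $F$. \qed

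\section{Proof of Theorem \ref{th2}}\label{sec7}

Theorem \ref{th1} applies with $a_0=\Lambda/r$ and $a=\Lambda r^{-1/8}$. We now set $m:=m^N_b$ and $\delta:=1/(400N)$. The constants may depend on $N$ and $\Lambda$, so that $\preceq$ implies $\lesssim$. We prove the estimates for the iterates $F^{(n)}$. These will be bounded in $C^N_{loc}$, so they converge in $C^{N-1}_{loc}$ and the estimates pass to the limit.

\subsection{Bounds with a small loss}

Assume that $F\in\XX\cap C^N$ satisfies, for $|\beta|\le N$,
\begin{equation}\label{Y}
|\LL_{Z^\beta}F|\le\frac{\Lambda_2}{\tau_+},\qquad\NN(\LL_{Z^\beta}F)\le\Lambda_2\,\tau_+^{-1+\delta\max(1,|\beta|)} .
\end{equation}
We will show that $F'$ satisfies \eqref{Y} as well. Until $\Lambda_2$ is fixed, the constants may also depend on it. The next proof uses the triangular structure of the commuted equations, as in \cite{B2}.

\begin{Lem}\label{high}
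Let $H_n(t):=1+(RP)^{-1/4}t_R^{n\delta}$. On $\UU_b$ we have $|z|\lesssim RH_1$ and, for $|\beta|\le N$,
\[
|\hZ^\beta f_b|\lesssim\frac m{R^3P^3}\,H_{|\beta|}(t).
\]
\end{Lem}
\begin{proof}
The bound on $z$ follows as in \eqref{char}, now with $|F\bx|\lesssim\tau_+^{-1+\delta}$. We normalize $m=R^3P^3$. At $t=0$ we have $|\partial^kF|\lesssim\langle x\rangle^{-1-k}$ for $k\le N$, so that \eqref{V} gives $|\hZ^\beta f_b|(0)\lesssim R^{-\beta_T}$.

If $\beta'_T\ge1$, then $\LL_{Z^{\beta'}}F$ is a combination of fields $\partial G$, with $G=\LL_{Z^\gamma}F$ and $|\gamma|<|\beta'|$. We have $|(\partial G)\bx|\lesssim|\partial(G\bx)|+|G|$ and $|Z(G\bx)|\lesssim|(\LL_ZG)\bx|+\NN(G)$. So \eqref{null} and \eqref{Y} yield
\[
|(\LL_{Z^{\beta'}}F)\bx|\lesssim\tau_+^{-1+N\delta}\tau_-^{-1}\qquad\text{if }\beta'_T\ge1 .
\]
The same bound holds for $|\LL_{Z^{\beta'}}F|$, whatever $\beta'$ is.

Let $\psi=\tau_+^{-3/4}\tau_-^{-1}$. By \eqref{CS}, $\int\psi\,d\tau\lesssim R^{-1/4}$. Along a characteristic, set
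\[
Y(t)=\max_{|\beta|\le N}t_R^{-\beta_H\delta}|\hZ^\beta f_b|,\qquad A(t)=R^{-1}+\int_0^t\psi\,Y\,d\tau .
\]
By \eqref{comm} and \eqref{null},
\[
|\hZ^\beta f_b|(t)\lesssim R^{-\beta_T}+A(t)+\frac1P\sum_{|\beta'|\ge1,\ \beta'_T=0}\int_0^ts_R^{-1+|\beta'|\delta}\,|\partial\hZ^{\beta''}f_b|\,ds .
\]
The word $\partial Z^{\beta''}$ contains a translation, and it has $\beta_H-|\beta'|<\beta_H$ homogeneous fields. By induction on $\beta_H$, we get $|\hZ^\beta f_b|\lesssim A\,t_R^{\beta_H\delta}$ whenever $\beta_T\ge1$. Then, for all $\beta$,
\[
|\hZ^\beta f_b|\lesssim1+A+P^{-1}A\,t_R^{\beta_H\delta}.
\]
Thus $Y\lesssim1+A$. Gr\"onwall's inequality gives $Y\lesssim1$, and so $A\lesssim R^{-1/4}$.
\end{proof}

As in \eqref{rep}, we have $\LL_{Z^\beta}F'=\HH[\LL_{Z^\beta}F'(0)]+\sum_b\FF_b^\beta$. Here $\FF^\beta_b$ is the sum of $\II[\hZ^\beta f_b]$, of $\TT[\hZ^\beta f_b]$ and of terms $\Ss[\LL_{Z^{\beta'}}F,\hZ^{\beta''}f_b]$.

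Note that $H_N(s)\lesssim(s_R/R)^{N\delta}$. For $G=\LL_{Z^{\beta'}}F$, the bounds \eqref{Y} give, on $\UU_b$ at time $s$,
\[
|G\hbv|\lesssim\frac{|G\bx|+(R+|z|)|G|}{s_R}\lesssim\frac R{s_R^2}\Big(\frac{s_R}R\Big)^{N\delta}.
\]
So we can take $\Gamma\sim Rs_R^{-2}(s_R/R)^{2N\delta}$ in \eqref{S1}. Together with \eqref{I}, this shows that the terms $\II$ and $\Ss$ satisfy the following bounds, which contain no loss:
\begin{equation}\label{sharp}
\NN(\,\cdot\,)\lesssim\frac m{\tau_+},\qquad|\cdot|\lesssim\frac m{\tau_+U}\Big[\Big(\frac U{\tau_+}\Big)^{\frac12}+\Big(\frac RU\Big)^{\frac18}\Big].
\end{equation}
By \eqref{T}, the term $\TT$ satisfies $\NN(\TT)\lesssim m\tau_+^{-1+|\beta|\delta}$ and $|\TT|\lesssim m/\tau_+$.

The data $\LL_{Z^\beta}F'(0)$ are the sum of a linear expression in $F_0$ and of terms involving $j$. For the first part, $R^2g_R\le C_N\|F_0\|_N$. For the second part, $\sum_RR^2g_R\lesssim\|f_0\|_N$. By Lemma \ref{data}, $F'$ is of class $C^N$ and satisfies \eqref{Y} with the constant $C_N'\Lambda+C(N,\Lambda,\Lambda_2)\epsilon_0$. We take $\Lambda_2=2C_N'\Lambda$ and $\epsilon_0$ small. Then all the iterates satisfy \eqref{Y}.

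\subsection{Removing the loss}

Let $|\beta|\le N-1$ and $h=\hZ^\beta f_b$. We now show that $\TT[h]$ satisfies \eqref{sharp} too. As in \cite{B2}, we use that the spatial averages of $h$ do not grow.

Let $T_b=(RP)^{100}$. For $s\le T_b$ we have $H_N\lesssim1$, and so $|z|\lesssim R$ on $\UU_b$. Let $h^\flat$ be equal to $h$ for $s\le T_b$ and be freely transported afterwards. Then $|h^\flat|\lesssim m(RP)^{-3}$, and $|z|\lesssim R$ on its support at all times. This support is adapted to $b$, by the proof of Lemma \ref{supp} and by Step 1 in the proof of Proposition \ref{vol}. Hence $\TT[h^\flat]$ satisfies \eqref{sharp}, by \eqref{T}.

\begin{Lem}\label{diff}
If $|\mathsf k(v)|+|\nabla_v\mathsf k(v)|\lesssim(v^0)^2$, then for $s\ge T_b$,
\[
\Big|\int\mathsf k\,(h-h^\flat)(s,y,v)\,dv\Big|\lesssim m\,(RP)^{-79}s^{-3}.
\]
\end{Lem}
\begin{proof}
We take $m=1$ and set $\Xi=s^{1/100}\ge RP$. On $\UU_b$ at time $s$, we have $H_N\lesssim\Xi$ and $|z|\lesssim\Xi^2$. By \eqref{A1} we also have $\tau_-\gtrsim s/(RP^2)\ge s\,\Xi^{-2}$. So, for $G=\LL_{Z^{\beta'}}F$ with $|\beta'|\le N-1$,
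\[
|G|\lesssim\Xi^3s^{-2},\qquad|\partial G|\lesssim\Xi^5s^{-3}.
\]
Let $D_v=\nabla_v+s(\nabla_v\hv)\nabla_y$ be the $v$-derivative at fixed $z=y-s\hv$. If $\widehat\Omega_{0i}=s\partial_i+y^i\partial_s+v^0\partial_{v^i}$ is the lifted boost, then
\[
v^0D_{v^i}=\widehat\Omega_{0i}-z^i\partial_s-\hv^i(S-z\cdot\nabla_y).
\]
Hence $|D_v\hZ^{\beta''}f_b|\lesssim\Xi^3$ for $|\beta''|\le N-1$.

Let $g(s,z,v)=(h-h^\flat)(s,z+s\hv,v)$. It is supported in $\{|z|\lesssim\Xi^2,\ v^0\sim P\}$, and $|g|+|\nabla_vg|\lesssim\Xi^3$. Its average $\bar g(s,v)=\int g\,dz$ vanishes at $s=T_b$. By \eqref{comm}, $\partial_s\bar g$ is a sum of terms $\int(G\hbv)\cdot\nabla_v\hZ^{\beta''}f_b\,dy$. We write $\nabla_v=D_v-s(\nabla_v\hv)\nabla_y$ and integrate by parts in $y$. This gives $|\partial_s\bar g|\lesssim\Xi^{12}s^{-2}$, and therefore $|\bar g|\lesssim(RP)^{-88}$.

The change of variables $z=y-s\hv$ now yields
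\[
\int\mathsf k\,(h-h^\flat)\,dv=\frac1{s^3}\int\big[(v^0)^5\mathsf k\,g\big](s,z,v)\Big|_{\hv=(y-z)/s}\,dz .
\]
Extended by zero, the bracket is a Lipschitz function of $\hv\in\R^3$, with constant $\lesssim P^{10}\Xi^3\le\Xi^{13}$. Replacing $(y-z)/s$ by $y/s$ thus changes the last integral by $O(\Xi^{21}/s)=O((RP)^{-79})$. After this replacement, the integral is $O(P^7\sup|\bar g|)$.
\end{proof}

The kernel of $\TT$ satisfies the hypothesis of Lemma \ref{diff}, because $\kappa\ge1/(2(v^0)^2)$ and $|\nabla_v\hv|\lesssim1/v^0$. By \eqref{geo}, only the times $U\lesssim s\lesssim P^2U$ contribute to $\TT[h-h^\flat]$. For each of them, $\omega$ lies in a set of measure $\lesssim s^2/\tau_+^2$. Hence
\[
|\TT[h-h^\flat]|\lesssim m(RP)^{-79}\log(2P)\,\tau_+^{-2}\lesssim m\,\tau_+^{-2}.
\]
We conclude that $\FF^\beta_b$ satisfies \eqref{sharp}.

\subsection{End of the proof}

The estimates on the velocity averages follow from \eqref{density} and its analogue for $h^\flat$, from Lemma \ref{diff} with $\mathsf k=\hbv$, and from $P^2w(t)\ge t_R$.

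A field satisfying \eqref{sharp} obeys the pointwise bounds of the theorem with $m$ in place of $\mathcal E$ and without the $d_R$. Its weighted energy on $\{|x|\le t\}$ is
\[
\lesssim m^2\Big(1+\int_0^t\Big[\frac1{1+t}+\frac{R^{1/4}}{(R+u)^{5/4}}\Big]du\Big)\lesssim m^2 .
\]
By the triangle inequality, $\sum_b\FF_b^\beta$ satisfies all the required bounds.

It remains to study $\HH[\LL_{Z^\beta}F'(0)]$. Since $g_R\lesssim\mathcal ER^{-2}$, Lemma \ref{data} gives the bounds on $\alpha$ and $\ua$. For the other bounds, we subtract a solution carrying the charge. Let $f^*$ be freely transported, with data $Q\chi^*(|x|,|v|)$, where $\chi^*$ is smooth, has integral $1$ and is supported in $\{|x|,|v|\le1\}$. By spherical symmetry, $F^*=(\nabla\Delta^{-1}J^0[f^*],0)$ solves \eqref{M}. It equals the Coulomb field for $|x|\ge1+t$.

The current $J[f^*]$ is supported in $\{|x|\le1+t\}$ and $|\partial^kJ[f^*]|\lesssim|Q|(1+t)^{-3-k}$. Hence $|\LL_{Z^\beta}F^*|\lesssim|Q|\tau_+^{-2}$. By Proposition \ref{terms}, the field
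\[
\HH[\LL_{Z^\beta}F^*(0)]=\LL_{Z^\beta}F^*-\II[\hZ^\beta f^*]-\TT[\hZ^\beta f^*]
\]
then satisfies \eqref{sharp}, with $R=1$ and $m=|Q|\lesssim\|f_0\|_N$.

Finally, the data $G_0=\LL_{Z^\beta}(F'-F^*)(0)$ satisfy $R^2g_R\lesssim d_R':=d_R+\epsilon_R$, with $\sum\epsilon_R\lesssim\mathcal E$. Lemma \ref{data} gives the bound on $\rho$ and $\sigma$. It also gives
\[
\NN(\HH[G_0])\lesssim\frac{\|d'\|_{\ell^2}}{\tau_+}\log^{\frac12}\frac{2\tau_+}{\tau_-},\qquad|\HH[G_0]|\lesssim\frac1{\tau_+}\sum_{R\ge\tau_-/3}\frac{d_R'}R .
\]
The first inequality bounds the energy of $\alpha$, $\rho$ and $\sigma$ by $C\|d'\|_{\ell^2}^2$. The second one does the same for $\ua$, by Young's inequality on dyadic scales. \qed

\section{Optimality}\label{sec8}

\begin{Pro}
\begin{enumerate}
\item Let $a_0>0$ be nonincreasing, with $r^{1/8}a_0(r)$ nondecreasing and $\int_1^\infty a_0(r)\,dr/r=\infty$. For every $\epsilon>0$, there are smooth data with $f_0\ge0$, satisfying \eqref{hyp1} with $\epsilon a_0$ in place of $a_0$, for which no global solution satisfies $V^0(t)\le CV^0(0)$ along all characteristics.
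\item Theorem \ref{th1} is false without \eqref{hyp2}.
\item For any $\theta<1/2$, there are data for which \eqref{hypB} is arbitrarily small and $t^2|\rho(F)|\ge c\log^\theta t$ along a null ray, for some $c>0$ and all large $t$.
\end{enumerate}
\end{Pro}
\begin{proof}
1. Take $B_0=0$, $E_0$ radial and $f_0=\epsilon'\varrho(|x|)\chi^*(|v|)$. Here $\chi^*\ge0$ is a bump function, $\epsilon'$ is small, and $\varrho\sim a_0(\langle x\rangle)\langle x\rangle^{-2}$ is smooth with $|\nabla^k\varrho|\lesssim\langle x\rangle^{-k}\varrho$. Suppose that such a solution exists. By the uniqueness argument of Section \ref{sec6} it is spherically symmetric, so that $B=0$ and $E$ is radial and points outwards. On the support of $f$, all speeds are at most some $c<1$.

Consider an outgoing radial characteristic with initial speed $(1+c)/2$. It is never slowed down. At time $t$, the sphere on which it lies encloses all the charge initially in $\{|x|\le(1-c)t/2\}$, and this charge is $\gtrsim t\,a_0(t)$ for large $t$. By Gauss's law, $dV^0/dt\gtrsim a_0(t)/t$. So $V^0$ is unbounded, a contradiction.

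2. If $f\le0$ is spherically symmetric and $B=0$, then $-f$ solves the gravitational relativistic Vlasov--Poisson system. Glassey and Schaeffer \cite{GSc85} proved that the spherically symmetric classical solutions of that system with compact support and negative energy blow up in finite time. Smooth data of this kind satisfy \eqref{hyp1} with $a_0=\Lambda/r$, for $\Lambda$ large.

3. Take $f_0=0$, $E_0=0$ and $B_0=\nabla\psi\times x$, where $\psi=\frac{d(r)}{6r^2}(1-3x_3^2/r^2)$ and $r=|x|$. The function $d\ge0$ is smooth and vanishes near $0$, and $d=\epsilon\log^{-p}r$ for large $r$, with $1/2<p<\min(1,1-\theta)$. Then \eqref{hypB} is $O(\epsilon^2)$. The function $x\cdot E$ solves the wave equation with data $0$ and $x\cdot\nabla\times B_0=6\psi$. At the point $x=(0,0,t)$, Kirchhoff's formula gives
\[
t^2\rho(F)=\frac12\int_0^{2t}\Big(1-\frac{3r^2}{4t^2}\Big)d(r)\,\frac{dr}r\sim\epsilon\log^{1-p}t .\qedhere
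\]
\end{proof}

\end{document}
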